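\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath, amssymb, mathrsfs, array, hyperref}

\renewcommand{\d}{\delta}
\renewcommand{\l}{\lambda}
\renewcommand{\O}{\Omega}
\newcommand{\e}{\epsilon}
\newcommand{\s}{\sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remk}{Remark}

\begin{document}

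\title[Topological generation with product one]{Topological generation of simple algebraic groups \\ by tuples with product one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simply connected simple algebraic group over an algebraically closed field that is not algebraic over a finite field, of characteristic zero or sufficiently large characteristic. Let $\C_1, \ldots, \C_t$ be arbitrary conjugacy classes. We give a finite list of dimension inequalities, indexed by the Levi subgroups and the reductive maximal subgroups of $G$, which ensure that there are elements $x_i \in \C_i$ such that $x_1 \cdots x_t = 1$ and $\la x_1, \ldots, x_t \ra$ is Zariski dense. In this range, the Deligne--Simpson problem is therefore solvable in every Lie type, with no condition on the eigenvalues. Moreover, the generating tuples are dense in the variety of all solutions, and for unipotent classes the inequalities are equivalent to this density. We give applications to classical groups, to $G_2$ and to the finite groups of Lie type.
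\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $k$ be an algebraically closed field of characteristic $p \geqs 0$, not algebraic over a finite field, and let $G$ be a simply connected simple algebraic group over $k$. Fix conjugacy classes $\C_1, \ldots, \C_t$ of $G$ with $t \geqs 3$, put $X = \C_1 \times \cdots \times \C_t$ and let $\bar{X}$ be its closure in $G^t$. For $x \in G^t$, we write $G(x)$ for the smallest closed subgroup containing $x_1, \ldots, x_t$.

The existence of a tuple $x \in X$ with $G(x) = G$ has been studied by Gerhardt \cite{Ger} and by Burness, Gerhardt and Guralnick \cite{BGG1,BGG2}. Burness \cite{Bur} settles the question for exceptional groups and classes of elements of order $p$. His main tool is a dimension count: as $X$ is irreducible, it is enough to check that each maximal subgroup accounts for too few tuples.

The tuples that describe branched covers of the projective line, or the monodromy of differential equations, also satisfy a relation. So let us set
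\[
F = \{ x \in \bar{X} \,:\, x_1 \cdots x_t = 1\}, \qquad \Delta = \{ x \in F \cap X \,:\, G(x) = G\}.
\]
Here a dimension count alone proves nothing. The variety $F$ may be empty, and it may have components of excess dimension which consist of tuples lying in parabolic subgroups. Deciding whether $F \cap X$ contains a tuple that lies in no proper parabolic subgroup is the \emph{Deligne--Simpson problem}.

For ${\rm GL}_n(\mathbb{C})$ this problem is now solved. After work of Simpson \cite{Sim} and Kostov \cite{Kos}, a sufficient condition was found by Crawley-Boevey and Shaw \cite{CBS}, and its necessity is proved in \cite{CBH,Hen,Shu}. The answer is given in terms of a quiver, which is not available in other types, and the problem for general reductive groups is posed in \cite[Section 6]{Hen}. The results known to us in this generality concern special classes, such as regular classes \cite{KNP} or certain classes of elements of finite order \cite{LLM,LST}, or they concern irregular connections \cite{JY,KW}.

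In this paper we prove an existence theorem for all types and arbitrary classes, with the stronger conclusion $G(x) = G$. For a closed reductive subgroup $H$ of $G$, not necessarily connected, define
\[
\d_X(H) = \sum_{i=1}^t \dim (\bar{\C}_i \cap H) - 2\dim H + 2\dim Z(H),
\]
with $\d_X(H) = -\infty$ if one of the intersections is empty. In particular, $\d_X(G) = \dim X - 2\dim G$.

If $p=0$, let $\mathcal{L}$ and $\mathcal{R}$ be sets of representatives of the classes of proper Levi subgroups and of positive dimensional reductive maximal subgroups, respectively. Put $\mathcal{M} = \mathcal{L} \cup \mathcal{R}$. This set is finite and its members can be defined over a number field. If $p>0$, we use the same notation for their reductions modulo a prime above $p$. We say that $p$ is \emph{large} if it exceeds a suitable constant depending only on $t$ and the root system of $G$. Our hypothesis is
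\begin{equation}\label{e:star}
\d_X(H) < \d_X(G) \; \mbox{ for all $H \in \mathcal{M}$.}
\end{equation}

\begin{theorem}\label{t:main}
Assume that $p$ is zero or large, and that \eqref{e:star} holds.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] The variety $F$ is non-empty, its irreducible components all have dimension $\dim X - \dim G$, and $\Delta$ is dense in $F$.
\item[{\rm (ii)}] If $\d_X(L) \leqs \d_X(G) - 4$ for all $L \in \mathcal{L}$, then $F$ is irreducible.
\item[{\rm (iii)}] For every $g \in G$, there exists $x \in X$ such that $x_1 \cdots x_t = g$ and $G(x) = G$.
\end{itemize}
\end{theorem}

For unipotent classes, which is the setting of \cite{Bur}, the hypothesis is exactly the right one. Note that $F$ contains the trivial tuple in this case.

\begin{theorem}\label{t:unip}
Assume that $p$ is zero or large, and that every $\C_i$ is unipotent. Then $\Delta$ is dense in $F$ if and only if \eqref{e:star} holds.
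\end{theorem}

\begin{remk}\label{r:main}
We make some comments on these statements.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (a)}] For $H \in \mathcal{R}$, the proof of Theorem \ref{t:main} only uses the inequality with $\C_i \cap H$ in place of $\bar{\C}_i \cap H$. If $H$ meets every class, then by \cite[Proposition 2.1]{Bur} this reads $\Sigma_X(H) < t-2$ in the notation of that paper. It should be compared with the criterion $\Sigma_X(H) < t-1$ used in \cite{BGG1,Bur} for tuples with no relation.
\item[{\rm (b)}] The hypothesis is often easy to check. For instance, take $G = E_8$ and $t=3$. Then $\d_X(H) \leqs \dim H' - 3\,{\rm rk}\, H'$ if $H$ is connected, and $\d_X(H) \leqs \dim H$ if $H \in \mathcal{R}$. From the list of maximal subgroups in \cite{LS04} we get $\d_X(H) \leqs 112$ for all $H \in \mathcal{M}$. So Theorem \ref{t:main} applies to any three classes with $\dim X > 608$.
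\item[{\rm (c)}] Theorem \ref{t:main} is not a full solution of the Deligne--Simpson problem. Taking $H$ to be a maximal torus, we see that \eqref{e:star} forces $\d_X(G)>0$, so rigid tuples are not covered. We do not claim that \eqref{e:star} is necessary for $\Delta$ to be non-empty, and our method gives no explicit bound on $p$.
\end{itemize}
\end{remk}

Suppose $G$ acts irreducibly and nontrivially on a module $V$ of dimension $n$. Let $\nu(\C_i)$ be the codimension of the largest eigenspace on $V$ of an element of $\C_i$. If the classes are unipotent and $\Delta$ is non-empty, then Scott's lemma \cite{Sco} gives
\begin{equation}\label{e:scott}
\sum_{i=1}^t \nu(\C_i) \geqs 2n.
\end{equation}
The next two corollaries show that this condition is close to being sufficient, and hence that Theorem \ref{t:main} is close to optimal in these cases. We label unipotent classes as in \cite{Bur}.

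\begin{corol}\label{c:class}
Given $t$ and $\e>0$, there is an integer $n_0$ with the following property. Let $G$ be a classical group whose natural module $V$ has dimension $n \geqs n_0$, and assume $p$ is zero or large. If $\C_1, \ldots, \C_t$ are any classes with $\sum_i \nu(\C_i) \geqs (2+\e)n$, then $F$ is non-empty and irreducible, and $\Delta$ is dense in $F$.
\end{corol}

\begin{corol}\label{c:g2}
Let $G = G_2$, let $V$ be the $7$-dimensional module and assume $p$ is zero or large. Suppose the $\C_i$ are nontrivial unipotent classes, and that up to ordering they are not $(\tilde{A}_1,\tilde{A}_1,G_2)$ or $(A_1,\tilde{A}_1,\tilde{A}_1,\tilde{A}_1)$. Then $\Delta$ is non-empty if and only if \eqref{e:scott} holds.
\end{corol}

There is also a version for the finite groups of Lie type, which is uniform in the classes.

\begin{corol}\label{c:finite}
Let $G$ be defined over $\bar{\mathbb{F}}_p$ with $p$ large, and let $\s$ be a Steinberg endomorphism with $G_{\s} = G(q)$. Suppose the $\C_i$ are $\s$-stable and satisfy \eqref{e:star} and the hypothesis of Theorem \ref{t:main}(ii). Then the number of solutions of $x_1 \cdots x_t = 1$ with $x_i \in \C_i \cap G_{\s}$ is
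\[
(1+O(q^{-1/2}))\,q^{\dim X - \dim G},
\]
and all but a proportion $O(q^{-1/2})$ of them generate $G_{\s}$. The implied constants depend only on $t$ and the root system.
\end{corol}

Let us outline the proof of Theorem \ref{t:main} over $\mathbb{C}$. We view the points of $F$ as monodromy representations of connections on an orbifold projective line, and we degenerate these connections to Higgs bundles. The main step is Proposition \ref{p:key}. It states that a family of reducible Higgs bundles has dimension at most $\frac{1}{2}(\d_X(G) + \d_X(L))$ for some $L \in \mathcal{L}$, because the natural symplectic form has rank at most $\d_X(L)$ on such a family. Under \eqref{e:star}, it follows that the space of Higgs bundles has the expected dimension. This space is never empty, since the Higgs field can be zero, and so it must deform to a non-empty space of connections.

Several of these ideas come from earlier work. Soibelman \cite{Soi} uses connections on parabolic bundles to show that $F$ is non-empty and irreducible for a range of semisimple classes in ${\rm GL}_n(\mathbb{C})$. He asks for an extension of his dimension estimate to other reductive groups, and suggests approaching it through the isotropy of the global nilpotent cone, as in Beilinson--Drinfeld \cite{BD}. Our proof of Proposition \ref{p:key} adapts Ginzburg's proof of that isotropy \cite{Gin}, and a bound of the same shape for quivers is due to Crawley-Boevey \cite{CB}. The degeneration by $\l$-connections goes back to Deligne and Simpson \cite{Sim2}; see also \cite{JY}. The use of orbifold bundles to encode arbitrary local monodromy follows \cite{BS,Boa}. Finally, comparing the deformations of a tuple in $G$ and in a subgroup is the method of \cite{LLM}.

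\section{Preliminaries}\label{s:prel}

We take $k = \mathbb{C}$ until Section \ref{ss:fields}. In Sections \ref{s:prel}--\ref{s:mon} we allow $G$ to be any nontrivial simply connected semisimple group. Set
\[
\d = \d_X(G), \qquad \d^* = \max\{\d_X(L) \,:\, L \in \mathcal{L}\}.
\]
If $T$ is a maximal torus then $\d_X(T) = 0$, so $\d^* \geqs 0$. Lie algebras are denoted by gothic letters. We write $\la \, , \ra$ for the Killing form of $\g$, which is nondegenerate on the Lie algebra of every reductive subgroup.

\subsection{Conjugacy classes and tuples}

Choose a representative $s_i\exp(n_i)$ of $\C_i$, where $s_i$ is semisimple and $n_i$ is a nilpotent element in the Lie algebra of $K_i = C_G(s_i)$. By Steinberg's theorem, $K_i$ is connected and reductive. Let $\N_i$ be the $K_i$-orbit of $n_i$. Then $\dim \C_i = \dim s_i^G + \dim \N_i$, and $\bar{\C}_i$ is the union of the classes of the elements $s_i\exp(n)$ with $n \in \bar{\N}_i$.

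\begin{lem}\label{l:e}
We can write $s_i = e_i\exp(a_i)$, where $e_i$ has finite order, $C_G(e_i) = K_i$ and $a_i \in {\rm Lie}\, Z(K_i)$.
\end{lem}

\begin{proof}
The elements of the coset $s_iZ(K_i)^0$ with centraliser $K_i$ form a non-empty open subset, since they are the ones on which no root outside $K_i$ takes the value $1$. The elements of finite order are dense in this coset.
\end{proof}

We will use the following fact twice. If $L$ is connected reductive and $\xi \in \mathfrak{l}$ is non-central, then $C_L(\xi)$ lies in a proper parabolic subgroup of $L$. Indeed, if the semisimple part of $\xi$ is non-central then its centraliser is a proper Levi subgroup. Otherwise we take the Jacobson--Morozov parabolic of the nilpotent part.

A tuple $x \in G^t$ is \emph{irreducible} if $G(x)$ lies in no proper parabolic subgroup. This is an open condition, and by the above it implies that $C_{\g}(x) = 0$. The orbit of an irreducible tuple is closed \cite{Ric} and has dimension $\dim G$, so it is a whole fibre of the quotient map $G^t \to G^t/\!/G$.

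\begin{lem}\label{l:sub}
Let $H \leqs G$ be reductive and let $\mathcal{D}_1, \ldots, \mathcal{D}_t$ be $H^0$-classes in $H$. The set of irreducible tuples in $\prod_i \mathcal{D}_i$ with product $1$ is either empty, or smooth of pure dimension $\sum_i \dim \mathcal{D}_i - \dim H$.
\end{lem}

\begin{proof}
At such a tuple $x$, the differential of the product map has image
\[
\sum_i \Ad(x_1 \cdots x_{i-1})(1-\Ad x_i)\mathfrak{h}.
\]
A vector in $\mathfrak{h}$ orthogonal to this image is fixed by $x_1$, hence by $x_2$, and so on. It is therefore zero, and the product map is a submersion at $x$.
\end{proof}

\subsection{Bundles and connections}\label{ss:bun}

Fix $m \geqs 2$ with $e_i^m = 1$ for all $i$, and put $\zeta = \exp(2\pi\sqrt{-1}/m)$. Let $\mathbb{P}$ be the projective line with orbifold points $p_1, \ldots, p_t$ of order $m$. It is the quotient of a smooth connected projective curve by the group $(\mathbb{Z}/m)^{t-1}$, and a bundle on $\mathbb{P}$ is an equivariant bundle on this curve. Near $p_i$ we have coordinates $z = w^m$ on the line and $w$ on the cover. Let $\O$ be the cotangent sheaf of $\mathbb{P}$ and let $D = \sum_i p_i$ be the reduced divisor, so that $\O(D)$ is generated by $dz/z$ near $p_i$.

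Let $L \leqs G$ be a closed connected subgroup and let $E$ be an $L$-bundle on $\mathbb{P}$. Near $p_i$, it is isomorphic to the trivial bundle with action $(w,g) \mapsto (\zeta w, e^{-1}g)$ for some $e \in L$ with $e^m=1$. We call $e$ the \emph{type} of $E$ at $p_i$. Its conjugacy class is constant in connected families. A \emph{framing} is a trivialisation of the fibre at $p_i$ arising in this way, and the framings form a $C_L(e)$-torsor. If $L$ is reductive and the types are $f_1, \ldots, f_t$, then Riemann--Roch and Serre duality give
\begin{equation}\label{e:rr}
\chi(\ad E \otimes \O) = -\chi(\ad E) = \frac{1}{2}\sum_i \dim f_i^L - \dim L.
\end{equation}

For $\l \in \mathbb{C}$, we consider $\l$-connections $\nabla$ on $E$ with logarithmic poles along $D$. Near $p_i$, such a $\nabla$ has the form
\begin{equation}\label{e:loc}
\l d - A(w)\frac{dz}{2\pi\sqrt{-1}\,z}, \qquad A(\zeta w) = \Ad(e^{-1})A(w),
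\end{equation}
with $A$ holomorphic. Its \emph{residue} is $A(0) \in C_{\mathfrak{l}}(e)$, which is determined by the framing. For $\l=1$ we have a connection. For $\l = 0$ we have a \emph{Higgs bundle}, that is, a pair $(E,\phi)$ with $\phi \in H^0(\ad E \otimes \O(D))$. If $L$ is reductive, we call $(E,\nabla)$ \emph{reducible} if $\nabla$ is compatible with a reduction of $E$ to a proper parabolic subgroup of $L$, and \emph{irreducible} otherwise. There is no condition on the degree of the reduction. Since flag varieties are projective, a compatible reduction over a dense open subset of $\mathbb{P}$ extends to $\mathbb{P}$.

\begin{lem}\label{l:red}
Consider a family of $L$-bundles with $\l$-connections over an irreducible variety $Y$, where $L$ is reductive and $\l$ may vary. Then the reducible points form a countable union of closed subvarieties. If every point is reducible, then after a dominant base change $Y' \to Y$, with $Y'$ irreducible, the family has a compatible reduction to a proper parabolic subgroup.
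\end{lem}

\begin{proof}
Reductions to a parabolic subgroup $P$ are sections of $E/P$. So the compatible reductions are parametrised by countably many schemes of finite type over $Y$. Since $\mathbb{C}$ is uncountable, this gives the second assertion.

For the first, it remains to see that reducibility is preserved under specialisation. Over a discrete valuation ring, a reduction on the generic fibre extends over the generic point of the special fibre, because $L/P$ is projective. The extension is still compatible with $\nabla$, so the special fibre is reducible.
\end{proof}

Let $\sB$ be the stack of $G$-bundles on $\mathbb{P}$ of type $e_i$ at $p_i$ for each $i$. It is non-empty, smooth and locally of finite type, and its dimension is given by \eqref{e:rr}. Hence
\[
\d = 2\dim \sB + \sum_i \dim \N_i.
\]
Since $G$ is simply connected, $\sB$ is connected. This follows from \cite[Theorem 2]{Hei}, as $\sB$ is the stack of torsors under a parahoric group scheme \cite{BS}.

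Let $\sH$ be the stack of triples $(E,\l,\nabla)$, where $E \in \sB$ and $\nabla$ is a $\l$-connection whose residue at $p_i$ lies in $\l a_i + \bar{\N}_i$ for each $i$. For a morphism $S \to \sB$, put $\sH_S = \sH \times_{\sB} S$ and let $\sH_{S,\l}$ be its fibre over $\l$.

\begin{lem}\label{l:chart}
The stack $\sB$ is covered by smooth morphisms $S \to \sB$, with $S$ an irreducible affine variety, such that $\sH_S$ is defined in
\[
S \times \mathbb{A}^1 \times \mathbb{A}^a \times \bar{\N}_1 \times \cdots \times \bar{\N}_t
\]
by $b$ equations, where $a - b = \dim \sB$. The coordinate on $\mathbb{A}^1$ is $\l$, and the equations are linear forms with coefficients in $\mathbb{C}[S]$.
\end{lem}

\begin{proof}
Take a smooth affine $S \to \sB$ over which the bundles are framed. Choose a further point $p_0$ and an integer $N$ such that $H^1(\ad E \otimes \O(Np_0)) = 0$ for all $E$ in the family. Then the spaces $H^0(\ad E \otimes \O(Np_0))$ form a vector bundle on $S$, of rank $a$ say, which is trivial after shrinking $S$.

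Now allow $\nabla$ to have a pole of order at most $N$ at $p_0$. By the vanishing of $H^1$, we can prescribe $\l$ and the residues arbitrarily, and the remaining choices form a torsor under this vector bundle. Since $S$ is affine, the resulting extension of vector bundles splits. The vanishing of the polar part at $p_0$ imposes $b = N\dim G$ linear conditions, and $a-b = \chi(\ad E \otimes \O) = \dim \sB$.
\end{proof}

We call such an $S$ a \emph{chart}, and we write $\rho = \dim S - \dim \sB$. By Lemma \ref{l:chart}, we have
\begin{equation}\label{e:lower}
\dim Y \geqs \d+\rho+1 \mbox{ for each component $Y$ of $\sH_S$},
\end{equation}
and each component of $\sH_{S,\l}$ has dimension at least $\d+\rho$. Scaling $(\l,\nabla)$ gives an action of $\mathbb{C}^{\times}$ which contracts $\sH_S$ onto the \emph{zero section} $S \subseteq \sH_{S,0}$, where $\l$ and $\nabla$ both vanish.

\section{Parabolic reductions}\label{s:parab}

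In this section we bound the dimension of a family of reducible Higgs bundles. First we recall some deformation theory. For ordinary curves this can be found in \cite{BR,Mar}, and the orbifold case is obtained by taking invariants on the cover.

Let $L$ be a Levi subgroup of $G$, possibly $G$ itself. Let $(E,\phi)$ be an $L$-Higgs bundle of type $f_i$ at $p_i$, with residue in the $C_L(f_i)$-orbit $\mathcal{O}_i$. Set
\[
v = \sum_i (\dim f_i^L + \dim \mathcal{O}_i) - 2\dim L.
\]
Let $T^0$ be the Lie algebra of the automorphism group of $(E,\phi)$, and let $T^1$ be the space of first order deformations in which the residues stay in the orbits $\mathcal{O}_i$. A family of such Higgs bundles over a complex manifold $Y$ has a Kodaira--Spencer map $\kappa: T_yY \to T^1$. If the family is framed, then a tangent vector to $Y$ also defines a class in $H^1(\ad E(-D))$. Pairing this class with $\phi$ by Serre duality, we obtain a $1$-form $\theta$ on $Y$.

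\begin{lem}\label{l:def}
With this notation, the following hold.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] We have $\dim T^1 = v + 2\dim T^0$, and $T^1$ carries a nondegenerate alternating form $\omega$.
\item[{\rm (ii)}] For a framed family with residues $r_i: Y \to \mathcal{O}_i$, the form $d\theta - \kappa^*\omega$ is a linear combination of the forms $r_i^*\omega_i$, where $\omega_i$ is the Kirillov--Kostant form on $\mathcal{O}_i$.
\item[{\rm (iii)}] If $(E,\phi)$ is irreducible, then $T^0 = Z(\mathfrak{l})$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\mathcal{F} \subseteq \ad E$ be the sheaf of sections whose value at each $p_i$ centralises the residue. Then $T^j$ is the $j$-th hypercohomology group of the complex
\[
[\phi, -]: \mathcal{F} \to \ad E \otimes \O.
\]
Its Serre dual is the complex $\ad E \to \mathcal{F}'$, where $\mathcal{F}'$ consists of the sections of $\ad E \otimes \O(D)$ whose residues are tangent to the $\mathcal{O}_i$. The first complex embeds in the second with acyclic quotient. This gives the form $\omega$ and shows that $\dim T^2 = \dim T^0$. The Euler characteristic is $-v$ by \eqref{e:rr}, and (i) follows.

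Part (ii) is local on $Y$. Suppose first that the residues are constant. Identify the underlying smooth framed bundles, holomorphically near $D$, so that the family is given by pairs $(\bar{\partial} + \alpha(y), \phi(y))$. Up to a fixed normalisation we have $\theta = \int \la \phi, d\alpha \ra$, where $d$ is the derivative along $Y$. Since $d\phi$ has no poles, $d\theta = \int \la d\phi \wedge d\alpha \ra$ is the Serre duality pairing $\kappa^*\omega$. In general, write $r_i = \Ad(h_i)o_i$ with $o_i$ constant, and use the $h_i$ to change the framings. By the residue theorem, this changes $\theta$ by a constant multiple of $\sum_i \la o_i, h_i^{-1}dh_i\ra$. The derivative of the $i$-th term is $\pm r_i^*\omega_i$.

For (iii), let $\xi$ be a section of $\ad E$ commuting with $\phi$. The invariant polynomials are constant on $\xi$, so on a dense open subset of $\mathbb{P}$ it takes values in a single adjoint orbit $L/C_L(\xi_0)$. If $\xi_0$ is non-central, then $C_L(\xi_0)$ lies in a proper parabolic subgroup $P$, and $\xi$ defines a reduction to $P$ which is compatible with $\phi$. Hence $\xi_0$ is central and $\xi$ is constant.
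\end{proof}

Let $S$ be a chart. We stratify $\sH_{S,0}$ according to the orbits $\mathcal{O}_i \subseteq \bar{\N}_i$ containing the residues. We have $v = \d$ on the \emph{open stratum}, where $\mathcal{O}_i = \N_i$ for all $i$. On the other strata $v \leqs \d-2$, since nilpotent orbits have even dimension. The map $\sH_S \to \sH$ is smooth of relative dimension $\rho$. Therefore, on the Zariski tangent space to a stratum,
\begin{equation}\label{e:ker}
\mbox{$\kappa$ is surjective and } \dim \ker \kappa = \rho - \dim T^0.
\end{equation}

\begin{lem}\label{l:irr}
Let $Y$ be an irreducible subvariety of $\sH_{S,0}$ containing an irreducible Higgs bundle. Then $\dim Y \leqs \d+\rho$, and $\dim Y \leqs \d+\rho-2$ if $Y$ misses the open stratum. Moreover, $\sH_{S,0}$ and $\sH_S$ are smooth at every irreducible point of the open stratum.
\end{lem}

\begin{proof}
The irreducible points are dense in $Y$ by Lemma \ref{l:red}. At such a point $T^0 = 0$, so the tangent space to the stratum has dimension $v+\rho$. This gives the two bounds. At an irreducible point of the open stratum, the tangent spaces to $\sH_{S,0}$ and $\sH_S$ have dimension at most $\d+\rho$ and $\d+\rho+1$. Smoothness now follows from the lower bounds in Section \ref{ss:bun}.
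\end{proof}

\begin{prop}\label{p:key}
Let $Y$ be an irreducible subvariety of $\sH_{S,0}$ consisting of reducible Higgs bundles. Then
\[
\dim Y \leqs \rho + \frac{1}{2}(\d + \d^*).
\]
\end{prop}

\begin{proof}
We may assume that $Y$ is smooth and lies in one stratum, with residue orbits $\mathcal{O}_i$. Choose a parabolic subgroup $P = UL$, minimal such that the family has a compatible reduction to $P$ after a dominant base change $Y' \to Y$ with $Y'$ irreducible. By Lemma \ref{l:red}, $P$ is proper. By generic smoothness, we may assume that $Y' \to Y$ is a submersion of smooth varieties.

The projection $P \to L$ gives a family of $L$-Higgs bundles over $Y'$. A compatible parabolic reduction of this family would yield a reduction to a smaller parabolic subgroup of $G$. So by Lemma \ref{l:red}, the $L$-Higgs bundle at a very general point of $Y'$ is irreducible.

The type of the $P$-bundle at $p_i$ is semisimple, so it is $P$-conjugate into $L$. Replacing $s_i$, $e_i$, $K_i$ and $\N_i$ by simultaneous conjugates, we may assume that this type is $e_i \in L$. Let $\gamma$ be a cocharacter of $Z(L)$ defining $P$. Its image lies in $K_i$, so $P \cap K_i$ is a parabolic subgroup of $K_i$ with Levi factor $L \cap K_i$. In particular, $s_i \in Z(K_i) \leqs L$ and $C_L(s_i) = C_L(e_i) = L \cap K_i$.

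The residues of the $L$-Higgs bundles are nilpotent. After shrinking $Y'$, we may assume that those at $p_i$ lie in the $(L \cap K_i)$-orbit of a fixed element $l_i$. On a small analytic open subset of $Y'$, we can then frame the $P$-bundles so that their residues satisfy
\[
r_i(y) \in \mathcal{O}_i \cap \big(l_i + (\mathfrak{u} \cap \mathfrak{k}_i)\big).
\]
These framings induce framings of the $G$-bundles and of the $L$-bundles. Let $\theta$ and $\theta_L$ be the corresponding $1$-forms. We claim that
\begin{equation}\label{e:forms}
\kappa^*\omega = d\theta = d\theta_L = \kappa_L^*\omega_L,
\end{equation}
where the subscript refers to the family of $L$-Higgs bundles.

The last equality is Lemma \ref{l:def}(ii), since the residues $l_i$ are constant. For the middle one, note that the Higgs field and the deformation class both come from the $P$-bundle. The Killing form on $\mathfrak{p}$ is pulled back from $\mathfrak{l}$, so $\theta = \theta_L$. For the first, note that $l_i + (\mathfrak{u} \cap \mathfrak{k}_i)$ lies in the nilradical $\mathfrak{n}_i$ of a Borel subalgebra of $\mathfrak{k}_i$. Now $\mathcal{O}_i \cap \mathfrak{n}_i$ is a Lagrangian subvariety of $\mathcal{O}_i$ \cite[Theorem 3.3.7]{CG}, and a subvariety of an isotropic variety is isotropic \cite[Proposition 1.3.30]{CG}. Thus $r_i^*\omega_i = 0$ and Lemma \ref{l:def}(ii) applies again. This proves \eqref{e:forms}.

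Conjugating $r_i(y)$ by $\gamma$ and taking a limit, we see that $l_i \in \bar{\N}_i$. Hence $s_i\exp(l_i) \in \bar{\C}_i \cap L$, and the $L$-class of this element has dimension $\dim e_i^L + \dim l_i^{L \cap K_i}$. So parts (i) and (iii) of Lemma \ref{l:def} show that, at a very general point $y \in Y'$,
\[
\dim T_L^1 = \sum_i \dim (s_i\exp(l_i))^L - 2\dim L + 2\dim Z(L) \leqs \d_X(L) \leqs \d^*.
\]
By \eqref{e:forms}, the restriction of $\omega$ to $W = \kappa(T_yY')$ has rank at most $\d^*$. Its radical therefore has dimension at least $\dim W - \d^*$. As the radical lies in $W^{\perp}$, we get
\[
2\dim W \leqs \dim T^1 + \d^* \leqs \d + \d^* + 2\dim T^0.
\]
Finally, $W$ is also the image under $\kappa$ of the tangent space to $Y$. So \eqref{e:ker} gives $\dim Y \leqs \rho - \dim T^0 + \dim W$, and the result follows.
\end{proof}

We can now pass from Higgs bundles to connections.

\begin{prop}\label{p:conn}
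Assume $\d^* < \d$ and let $S$ be a chart. Then $\sH_{S,0}$ has pure dimension $\d+\rho$. Moreover, $\sH_{S,1}$ is non-empty and the irreducible connections are dense in it for the analytic topology.
\end{prop}

\begin{proof}
Lemma \ref{l:irr} and Proposition \ref{p:key} give $\dim \sH_{S,0} \leqs \d+\rho$, and the first assertion follows. Since $\sH_S$ contains the zero section, it is non-empty, and \eqref{e:lower} shows that $\sH_S \ne \sH_{S,0}$. By scaling, $\sH_{S,1}$ is non-empty.

Suppose a component $Y$ of $\sH_{S,1}$ consists of reducible connections, and let $\hat{Y}$ be the closure of $\mathbb{C}^{\times}\cdot Y$ in $\sH_S$. This is irreducible of dimension $\dim Y + 1$, and all its points are reducible by Lemma \ref{l:red}. It meets the zero section, so $\hat{Y} \cap \sH_{S,0}$ is non-empty of dimension $\dim Y \geqs \d+\rho$. This contradicts Proposition \ref{p:key}. By Lemma \ref{l:red}, the reducible points of each component therefore lie in a countable union of proper closed subvarieties.
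\end{proof}

\section{Monodromy}\label{s:mon}

Fix a base point in $\mathbb{P} \setminus D$ and standard loops around $p_1, \ldots, p_t$ with product $1$. For a chart $S$, let $\tilde{\sH}_S$ be the $G$-torsor over $\sH_{S,1}$ whose points are connections with a trivialisation at the base point. Taking monodromy defines a holomorphic map $\mu_S: \tilde{\sH}_S \to G^t$.

\begin{lem}\label{l:rh}
The union of the images of the maps $\mu_S$ is $F$. The monodromy of an irreducible connection is an irreducible tuple.
\end{lem}

\begin{proof}
Consider a connection as in \eqref{e:loc}, with $\l=1$, $e = e_i$ and $A = \sum_j A_jw^j$, where $A_0 = a_i+n$ and $n \in \bar{\N}_i$. Then $A_j$ lies in the $\zeta^{-j}$-eigenspace $\g_j$ of $\Ad(e_i)$. For $j \geqs 1$ and $B \in \g_j$, the gauge transformation $\exp(Bw^j)$ fixes the earlier coefficients and adds
\[
(2\pi\sqrt{-1}\,j/m - \ad A_0)B
\]
to $A_j$. We claim that this operator on $\g_j$ is invertible. If not, then $\ad a_i$ has an eigenvector in $\g_j$ with eigenvalue $2\pi\sqrt{-1}\,j/m$. This vector is fixed by $s_i = e_i\exp(a_i)$, so it lies in $\mathfrak{k}_i$. But $\ad a_i$ vanishes on $\mathfrak{k}_i$, which is a contradiction.

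So we can reduce to the case $A = A_0$ by a formal gauge transformation, which converges because the singularity is regular. The local monodromy is then conjugate to $e_i\exp(A_0) = s_i\exp(n) \in \bar{\C}_i$. Thus $\mu_S$ maps into $F$.

Conversely, a tuple $x \in F$ defines a flat $G$-bundle on $\mathbb{P} \setminus D$. Each $x_i$ is conjugate to some $s_i\exp(n)$ with $n \in \bar{\N}_i$, so we can extend across $p_i$ by gluing in the model \eqref{e:loc} with $A = a_i+n$. By GAGA, the result is a point of $\sH$ with $\l=1$.

Finally, suppose the monodromy lies in a proper parabolic subgroup $P$. Choose a $G$-module containing a line with stabiliser $P$. This line gives a flat subbundle of the associated vector bundle on $\mathbb{P} \setminus D$, which is algebraic since the singularities are regular \cite{Del}. It defines a compatible reduction to $P$.
\end{proof}

The next result already gives a positive answer to the Deligne--Simpson problem when $\d^* < \d$.

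\begin{thm}\label{t:ds}
Assume $\d^* < \d$. Then $F$ is non-empty of pure dimension $\d + \dim G$, and the irreducible tuples in $F \cap X$ form a dense open subset of $F$.
\end{thm}

\begin{proof}
By Proposition \ref{p:conn} and Lemma \ref{l:rh}, $F$ is non-empty and the irreducible tuples are dense in it. Each component of $F$ has dimension at least $\dim X - \dim G = \d+\dim G$. On the other hand, $\bar{X}$ is a finite union of products of classes $X'$, and by Lemma \ref{l:sub} the irreducible tuples in $F \cap X'$ form a set of dimension at most $\dim X' - \dim G$. So each component has dimension $\d + \dim G$ and meets $X$.
\end{proof}

\begin{prop}\label{p:irred}
If $\d^* \leqs \d-4$, then $F$ is irreducible.
\end{prop}

\begin{proof}
Let $S$ be a chart. By Lemma \ref{l:irr} and Proposition \ref{p:key}, the singular locus of $\sH_{S,0}$ has dimension at most $\d+\rho-2$. We first show that $\sH_{S,0}$ is irreducible.

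We use Grothendieck's connectedness theorem \cite[Expos\'e XIII, Th\'eor\`eme 2.1]{SGA2}. It states that if $R$ is a complete Noetherian local domain of dimension $N$ and $f_1, \ldots, f_b$ lie in its maximal ideal, then ${\rm Spec}\, R/(f_1, \ldots, f_b)$ cannot be disconnected by removing a closed subset of dimension less than $N-b-1$. Let $R$ be the completed local ring of $S \times \mathbb{A}^a \times \prod_i \bar{\N}_i$ at a point of the zero section. This is a domain, because $S$ is smooth and each $\bar{\N}_i$ is an irreducible cone. For the equations in Lemma \ref{l:chart} we have $N-b = \d+\rho$.

Distinct components of $\sH_{S,0}$ meet only in the singular locus, so the theorem shows that each point of the zero section lies on exactly one component. Every component is stable under scaling, so it meets the zero section. Since $S$ is connected, there is only one component.

Each component of $\sH_S$ also meets the zero section, so it contains $\sH_{S,0}$ by \eqref{e:lower}. As $\sH_S$ is smooth at some point of $\sH_{S,0}$, it is irreducible. Hence so are $\sH_{S,1}$ and $\tilde{\sH}_S$. Since $\mu_S$ is holomorphic, the Zariski closure $F_S$ of its image is irreducible.

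Finally, $\sB$ is smooth and connected, so the images of any two charts $S$ and $S'$ share a non-empty open substack. The points lying over this substack are dense in both $\tilde{\sH}_S$ and $\tilde{\sH}_{S'}$, whence $F_S = F_{S'}$. Now apply Lemma \ref{l:rh}.
\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:unip}}\label{s:main}

From now on $G$ is simple. Part (iii) of Theorem \ref{t:main} follows from part (i) by adjoining the class $\C_{t+1}$ of $g^{-1}$. This preserves \eqref{e:star}, since $\dim(\bar{\C}_{t+1} \cap H) \leqs \dim \C_{t+1}$ for all $H$. So we only need to consider parts (i) and (ii).

\subsection{Theorem \ref{t:main} for $k = \mathbb{C}$}

Part (ii) is Proposition \ref{p:irred}. In view of Theorem \ref{t:ds}, part (i) will follow if the irreducible tuples $x \in F \cap X$ with $G(x) \ne G$ lie in a countable union of subvarieties of dimension less than $\d + \dim G$.

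There are only countably many classes of finite subgroups in $G$. So the tuples with $G(x)$ finite form countably many orbits, each of dimension at most $\dim G$. This is sufficient, since $\d > \d^* \geqs 0$.

Now suppose $G(x)$ is infinite. Then it lies in a positive dimensional maximal subgroup. This subgroup is not parabolic, so it is conjugate to some $H \in \mathcal{R}$. Each $\C_i \cap H$ is a finite union of $H^0$-classes \cite{Gur}. By Lemma \ref{l:sub}, the irreducible tuples in $F \cap X \cap H^t$ form an $H$-stable set of dimension at most $\sum_i \dim(\C_i \cap H) - \dim H$. The union of its $G$-conjugates therefore has dimension at most
\[
\sum_i \dim(\C_i \cap H) - 2\dim H + \dim G \leqs \d_X(H) + \dim G < \d + \dim G,
\]
as required.

\subsection{Theorem \ref{t:unip} for $k = \mathbb{C}$}

Assume the $\C_i$ are unipotent and $\Delta$ is dense in $F$. Seeking a contradiction, suppose $\d_X(H) \geqs \d$ for some proper reductive subgroup $H$. The unipotent elements of $H$ lie in the derived subgroup $(H^0)'$, and $Z(H)^0 \leqs Z(H^0)$, so $\d_X(H) \leqs \d_X((H^0)')$. We may therefore choose $H$ to be a proper connected semisimple subgroup, possibly trivial, with $\d_X(H)$ as large as possible. Subject to this, we take $\dim H$ to be minimal.

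We claim that the image of $F \cap H^t$ in $H^t/\!/H$ has dimension at least $\d_X(H)$. This is clear if $H = 1$. Otherwise, let $\mathcal{D}_i$ be an $H$-class of maximal dimension in $\bar{\C}_i \cap H$ and put $Y = \prod_i \mathcal{D}_i$. If $L$ is a proper Levi subgroup of $H$, then the choice of $H$ gives
\[
\d_Y(L) \leqs \d_X(L') < \d_X(H) = \d_Y(H).
\]
Lift the $\mathcal{D}_i$ to unipotent classes in the simply connected cover of $H$ and apply Theorem \ref{t:ds}. We obtain a subset of $F \cap H^t$ of dimension $\d_X(H) + \dim H$ consisting of tuples that are irreducible in $H$. The claim follows.

Let $\pi: G^t \to G^t/\!/G$ be the quotient map. By a theorem of Vinberg \cite{Vin}, the natural map $H^t/\!/H \to G^t/\!/G$ is finite. So $\pi(F \cap H^t)$ is closed and has dimension at least $\d$. On the other hand, since $\Delta$ is dense, Lemma \ref{l:sub} shows that every component of $\pi(F)$ has dimension $\d$ and meets $\pi(\Delta)$. Hence $\pi(y) = \pi(x)$ for some $y \in H^t$ and $x \in \Delta$. But then $y$ is conjugate to $x$, which is absurd. This proves that \eqref{e:star} holds, and the converse is given by Theorem \ref{t:main}.

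\subsection{Other fields}\label{ss:fields}

We use a theorem of Larsen and Pink \cite[Theorem 0.5]{LP}, which provides a module $M$ over $\mathbb{Z}$ for the adjoint group $\bar{G}$ with the following property. Let $\Gamma$ be a finite subgroup of $\bar{G}(k)$ such that every $\Gamma$-invariant subspace of $M_k$ is $\bar{G}$-invariant. Then $p>0$ and
\begin{equation}\label{e:lp}
(\bar{G}_{\tau})' \leqs \Gamma \leqs \bar{G}_{\tau}
\end{equation}
for some Steinberg endomorphism $\tau$.

Let us say that $x \in G^t$ is \emph{full} if $G(x)$ and $G$ have the same invariant subspaces on $M_k$ and on $\g$. This is a constructible condition, defined over $\mathbb{Z}$, and it holds whenever $G(x) = G$. Assume $p$ is zero or large, so that $\g$ is irreducible. If $x$ is full and $G(x)$ is infinite, then ${\rm Lie}\, G(x) = \g$ and thus $G(x) = G$. In particular, when $p=0$ the full tuples are precisely those with $G(x) = G$.

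For a word $u$ in $t$ letters, put $f_u(x) = {\rm tr}\,\Ad u(x)$. Over $\mathbb{C}$, there is a finite set of words $\mathcal{W}$ such that the $f_u$ with $u \in \mathcal{W}$ determine the semisimple representation $\Ad \circ\, x$ up to conjugacy in ${\rm GL}(\g)$. An element of ${\rm GL}(\g)$ conjugating one full tuple to another normalises $\Ad G$. Hence:
\begin{itemize}
\item[(a)] The fibres of $(f_u)_{u \in \mathcal{W}}$ on the set of full tuples have dimension at most $\dim G$.
\end{itemize}
In addition, we have proved the following over $\mathbb{C}$:
\begin{itemize}
\item[(b)] Parts (i) and (ii) of Theorem \ref{t:main}, and Theorem \ref{t:unip}, hold with $\Delta$ replaced by the set of full tuples in $F \cap X$.
\end{itemize}

Now let the representatives of the classes vary in $G^t$. The sets $X$, $\bar{X}$, $F$ and $\bar{\C}_i \cap H$ with $H \in \mathcal{M}$ are then the fibres of constructible families, defined over a localisation of the ring of integers of a number field. Conditions on the dimension, density and geometric irreducibility of fibres are constructible \cite[Section 9]{EGA}. So the set of parameters at which (a) or (b) fails is constructible and has no complex points. It therefore lies over finitely many primes. We conclude that (a) and (b) hold over every algebraically closed field whose characteristic is zero or large.

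This completes the proof when $p=0$. For large $p$ it gives everything except the density of $\Delta$ under \eqref{e:star}. To prove this, let $Y$ be a non-empty open subset of $F$ consisting of full tuples in $X$. Since $\dim Y > \dim G$, (a) shows that some $f_u$ takes all but finitely many values on $Y$. So we can choose $x \in Y$ with $f_u(x)$ transcendental over $\mathbb{F}_p$. Then $u(x)$ has infinite order and thus $x \in \Delta$.

This completes the proof of Theorems \ref{t:main} and \ref{t:unip}.

\section{Proof of the corollaries}\label{s:cor}

As in Section \ref{ss:fields}, it is enough to verify the inequalities needed for Corollaries \ref{c:class} and \ref{c:g2} over $\mathbb{C}$.

\subsection{Classical groups}

We may replace $G$ by its image in ${\rm GL}(V)$, since this does not affect the dimensions involved.

\begin{prop}\label{p:class}
Let $\e>0$. If $n$ is sufficiently large, then
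\[
\dim \C - \dim(\bar{\C} \cap H) \geqs (\nu(\C)/n - \e)(\dim G - \dim H)
\]
for every class $\C$ and every $H \in \mathcal{M}$ meeting $\bar{\C}$.
\end{prop}

\begin{proof}
Take $x \in \C$ and $y \in \bar{\C} \cap H$. Put $d = n - \nu(\C)$ and write $c_H(y) = \dim C_H(y)$. Since $\bar{\C} \cap H$ is a finite union of $H$-classes, we need to show that
\begin{equation}\label{e:goal}
c_G(x) - c_H(y) \leqs (d/n+\e)(\dim G - \dim H).
\end{equation}

For a $\la y \ra$-module $W$, let $b(W)$ be the vector whose $(\mu,j)$ entry is the number of Jordan blocks with eigenvalue $\mu$ and size at least $j$. This is additive in $W$, its entries sum to $\dim W$, and $\dim \Hom_y(W,W') = b(W) \cdot b(W')$. Put $b = b(V)$ and let $a$ be the corresponding vector for $x$, so the largest entry of $a$ is $d$. Since $y \in \bar{\C}$, the part of $b$ belonging to each eigenvalue dominates the same part of $a$. Hence $a = Jb$ for a doubly stochastic matrix $J$, and summation by parts gives $a \cdot (b-a) \geqs 0$.

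Set $\eta = 1$ if $G = {\rm SL}(V)$ and $\eta = 1/2$ otherwise. The standard centraliser formulae give
\[
\dim G = \eta n^2 + O(n), \quad c_G(x) = \eta|a|^2 + O(n), \quad c_G(y) = \eta|b|^2 + O(n).
\]
We first prove that
\begin{equation}\label{e:crude}
c_G(x) - c_H(y) \leqs \frac{d}{n}(\dim G - \dim H) + O(n),
\end{equation}
with an absolute implied constant.

Suppose $H$ is a Levi subgroup or the stabiliser of a nondegenerate subspace. Then $H$ fixes each summand of a decomposition $V = \bigoplus_j V_j$, with $n_j = \dim V_j$, and we have
\[
\dim H = \eta\sum_j n_j^2 + O(n), \qquad c_H(y) = \eta\sum_j|b(V_j)|^2 + O(n).
\]
Write the $l$-th entry of $Jb(V_j)$ as $a_l\pi_{lj}$, so that $\sum_l a_l\pi_{lj} = n_j$, and $\sum_j \pi_{lj} = 1$ when $a_l \ne 0$. Since $J$ does not increase lengths, convexity gives
\[
|a|^2 - \sum_j|b(V_j)|^2 \leqs \sum_l a_l^2\Big(1-\sum_j\pi_{lj}^2\Big) \leqs d\sum_l a_l\Big(1-\sum_j\pi_{lj}^2\Big) \leqs dn\Big(1-\sum_j \frac{n_j^2}{n^2}\Big).
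\]
This proves \eqref{e:crude} for these subgroups.

For the other subgroups in $\mathcal{M}$, we claim that
\begin{equation}\label{e:ratio}
c_H(y) \geqs \frac{\dim H}{\dim G}\,c_G(y) - O(n).
\end{equation}
This implies \eqref{e:crude}, because $c_G(x) \leqs c_G(y)$ and $|a|^2 \leqs dn$. By \cite[Theorem 1]{LS98}, there are four cases to consider.

\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[(a)] \emph{$H$ permutes $r \geqs 2$ summands of equal dimension.} Here $\dim H = \eta n^2/r + O(n)$. Consider a cycle of $y$ of length $l$ on the summands, and let $c$ be the dimension of the centraliser of $y^l$ in the endomorphism algebra of one of them. The sum $W$ of the summands in this cycle satisfies $|b(W)|^2 = lc$. So $|b|^2 \leqs r\sum c$ by the Cauchy--Schwarz inequality, where we sum over the cycles. Also $c_H(y) = \eta\sum c + O(n)$, which gives \eqref{e:ratio}, unless $y$ interchanges two totally isotropic summands.

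In the latter case, $y$ interchanges the two irreducible $H^0$-submodules of $\g/\mathfrak{h}$. Applying the previous case to $y^2$, we get
\[
c_G(y) - c_H(y) = \tfrac{1}{2}(c_G(y^2) - c_H(y^2)) \leqs c/2 + O(n).
\]
As $c_G(y) = c+O(n)$, \eqref{e:ratio} follows.

\item[(b)] \emph{$H$ preserves both factors of $V = V_1 \otimes V_2$, where $\dim V_1 = r \leqs \dim V_2$.} Here $\dim H = \eta n^2/r^2 + O(n)$ and $c_H(y) \geqs \eta|b(V_2)|^2 - O(n)$. As a $\la y \ra$-module, $V$ is filtered by $r$ scalar twists of $V_2$, so $|b|^2 \leqs r^2|b(V_2)|^2$.

\item[(c)] \emph{$G = {\rm SL}(V)$ and $H$ normalises ${\rm Sp}(V)$ or ${\rm SO}(V)$.} Here $\dim H = n^2/2+O(n)$ and $c_H(y) = |b|^2/2+O(n)$.

\item[(d)] \emph{$H$ permutes the factors of a tensor power, or $H^0$ is simple and irreducible, but not the full classical group on $V$.} Here $\dim H = O(n)$ and \eqref{e:ratio} is trivial. For simple $H^0$, this holds because a nontrivial irreducible module, other than the natural one or its dual, has dimension at least a constant times the square of the rank.
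\end{itemize}

Now \eqref{e:crude} implies \eqref{e:goal} unless $\dim G - \dim H = O(n/\e)$. In the remaining situation, for large $n$, the group $H$ fixes a decomposition $V = V_0 \oplus V_1$ and contains the classical group on $V_0$, where $r = \dim V_1$ is bounded in terms of $\e$. Up to summands of bounded dimension, $\g/\mathfrak{h}$ is $\Hom(V_1,V_0)$, together with its dual when $\eta=1$. Writing $d'$ for the largest entry of $b$, we deduce that
\[
\dim G - \dim H = 2\eta rn + O_{\e}(1), \qquad c_G(y) - c_H(y) \leqs 2\eta rd' + O_{\e}(1).
\]
If $d' \leqs d + \e n/2$, then \eqref{e:goal} follows for large $n$. Otherwise $|b|^2 - |a|^2 \geqs |b-a|^2 \geqs \e^2n^2/4$, and the left hand side of \eqref{e:goal} is negative for large $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:class}]
Let $H \in \mathcal{M}$ meet every $\bar{\C}_i$. Put $h = \dim G - \dim H$ and $z = \dim Z(H)$. If $H \in \mathcal{R}$, then $z=0$. If $H \in \mathcal{L}$, then there are $z$ nodes of the Dynkin diagram outside $H$. Summing the simple roots along the path joining two of these nodes gives a root outside $H$, so $h \geqs z^2$. Applying Proposition \ref{p:class} with $\e/2t$ in place of $\e$, we get
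\[
\d_X(G) - \d_X(H) \geqs \e h/2 - 2\sqrt{h}.
\]
Since $h$ tends to infinity with $n$, this is at least $4$ for large $n$, and Theorem \ref{t:main} applies.
\end{proof}

\subsection{$G = G_2$}

\begin{proof}[Proof of Corollary \ref{c:g2}]
The dimensions of the sets $\bar{\C} \cap H$ can be read off from the fusion of unipotent classes in \cite{Law}. They are recorded in Table \ref{tab:g2}.

{\small
\begin{table}[h]
\[
\begin{array}{l|cccc|c}
H & A_1 & \tilde{A}_1 & G_2(a_1) & G_2 & 2\dim H - 2\dim Z(H) \\ \hline
G & 6 & 8 & 10 & 12 & 28 \\
A_2.2 & 4 & 4 & 6 & 6 & 16 \\
A_1\tilde{A}_1 & 2 & 2 & 4 & 4 & 12 \\
A_1 & 0 & 0 & 0 & 2 & 6 \\
A_1T_1 & 2 & 2 & 2 & 2 & 6 \\
\tilde{A}_1T_1 & 0 & 2 & 2 & 2 & 6 \\
T & 0 & 0 & 0 & 0 & 0
\end{array}
\]
\caption{The values of $\dim(\bar{\C} \cap H)$ for $G = G_2$}
\label{tab:g2}
\end{table}}

For the four classes in the table, $\nu$ takes the values $2$, $4$, $4$ and $6$. Put $r = \frac{1}{2}\sum_i\nu(\C_i)$, so that \eqref{e:scott} reads $r \geqs 7$, and let $u$ be the number of classes $\C_i$ equal to $G_2(a_1)$ or $G_2$. Then $\frac{1}{2}(\d_X(G) - \d_X(H))$ is equal to
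\[
r-6, \quad r+t-8, \quad r+t+u-11
\]
for $H = A_2.2$, $A_1\tilde{A}_1$ and $A_1T_1$, respectively. For the other three subgroups it is at least $r+t+u-11$. So \eqref{e:star} holds if and only if $r \geqs 7$ and $r+t+u \geqs 12$.

If $r \geqs 7$ and $r+t+u \leqs 11$, then $(t,r,u)$ is $(3,7,1)$ or $(4,7,0)$. These are the two excluded tuples. The result now follows from Theorem \ref{t:main} and Scott's lemma.
\end{proof}

\subsection{Finite groups of Lie type}

\begin{proof}[Proof of Corollary \ref{c:finite}]
We use statements (a) and (b) from Section \ref{ss:fields}. They show that $F$ is irreducible of dimension $N = \dim X - \dim G$, that the full tuples in $X$ are dense in $F$, and that some $f = f_u$ with $u \in \mathcal{W}$ is non-constant on $F$. The variety $F$ is $\s$-stable, and all the sets involved belong to families of bounded complexity. So the Lang--Weil estimates \cite{LW} give $|F_{\s}| = (1+O(q^{-1/2}))q^N$, and only $O(q^{N-1})$ of these tuples fail to be full or lie outside $X$.

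Each fibre of $f$ contains $O(q^{N-1})$ points of $F_{\s}$, and at most $2q^{1/2}$ elements of $\mathbb{F}_q$ lie in proper subfields. Hence all but $O(q^{N-1/2})$ of the tuples $x \in F_{\s}$ are full and satisfy $\mathbb{F}_p(f(x)) = \mathbb{F}_q$.

For such a tuple, the image $\Gamma$ of $\la x_1, \ldots, x_t \ra$ in $\bar{G}$ satisfies \eqref{e:lp}, where $\bar{G}_{\tau}$ is defined over $\mathbb{F}_{q_0}$, say. Adjoint traces of elements of $\bar{G}_{\tau}$ lie in $\mathbb{F}_{q_0}$, so $q_0 \geqs q$. Comparing orders, we see that $\la x_1, \ldots, x_t \ra$ has bounded index in $G_{\s}$. Since $G_{\s}$ is quasisimple and $p$ is large, this index is $1$.
\end{proof}

\end{document}
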